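# The effect of rescattering on the dilution of genuine multiparticle correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalised cumulants of order $q$ of $S$ independent sources are diluted by a factor $1/S^{q-1}$, provided that hadrons from different sources do not interact. We determine what remains of this law when the hadrons undergo a stochastic cascade of binary collisions with opacity $\tau$. For arbitrary correlations inside the sources and an arbitrary collision rule, the cumulants in $M$ comparably populated bins are shown to be at most a constant times $(M/S_{\rm eff})^{q-1}$, where $S_{\rm eff}=\max(1,Se^{-\tau})$. The bound holds at every order, with no expansion in $\tau$ or $1/S$. An explicit cascade attains it up to a factor depending only on $q$. Dilution is therefore guaranteed up to $\tau\simeq\ln S$ and no further, and the usual estimate of the number of sources from cumulant ratios can be too low by a factor of order $e^{\tau}$.

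## 1. Introduction

Genuine correlations among three or more hadrons are prominent in ${\rm e^+e^-}$ annihilation, but are small or undetectable in high energy nuclear collisions [1,2]. Alexander and Sarkisyan [3] examined this difference by overlaying $S$ simulated ${\rm Z}^0$ decays. Their rapidity cumulants followed the superposition law [4]

$$K_q=K_q^{(1)}/S^{\,q-1},\tag{1}$$

where $K_q^{(1)}$ refers to one source. They proposed to count the sources by the ratio

$$\hat S=\frac{K^{(1)}_{q+1}}{K^{(1)}_q}\,\frac{K_q}{K_{q+1}}.\tag{2}$$

They also noted that applying their findings to other reactions requires interactions between hadrons of different sources to be negligible.

The superposition picture has since been extended to a fluctuating number of sources and to observables insensitive to that number [5], still with independent emission. In nuclear collisions, however, rescattering is substantial. Its effect on correlations has been studied with the Boltzmann–Langevin equation at the two-particle level [6] and in transport simulations [7].

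The same question arises in kinetic theory, where the connected $q$-body functions of $N$ weakly coupled particles are expected to be of order $N^{1-q}$. Rigorous estimates exist for collision models of the Kac type [8,9], for smooth forces [10], for diffusions [11] and for hard spheres [12]. To our knowledge, the general estimates at all orders either cover short times or contain a growth factor whose best exponent is not determined. Stronger results are available for special rules, such as Kac's original one [13]. It is thus not known from these works how much rescattering of an unspecified kind the dilution law can tolerate.

In this Letter we answer this question for all binary cascades of the Kac type. We find the largest possible cumulant as a joint function of the number of sources, the opacity and the number of bins, up to a factor depending only on the order.

## 2. The analysis method

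An event is built in two steps.

- **Emission.** Each of $S$ sources emits $n$ particles, so that there are $N=nS$ in all. The state $x$ of a particle (species, momentum, position and so on) lies in an arbitrary measurable space. The sources are independent but need not be identical, and the correlations inside each are unrestricted. A fluctuating multiplicity, not exceeding $n$, is described by including a vacant state.
- **Rescattering.** During the time $0\le t\le\tau$ each pair of particles attempts a collision at rate $1/N$. The two outgoing states are drawn from a transition probability which depends measurably on $t$ and on the two incoming states, and treats the two particles symmetrically. Nothing else is assumed about it.

An attempt may leave both states unchanged. Any pair rate not exceeding $\Lambda(t)/N$ is therefore covered after a change of the time variable, with the opacity $\tau=\int\Lambda\,{\rm d}t$. For a uniform system of volume $V(t)$ one has $\Lambda=(N/V)\max(\sigma v)$. Motion between collisions is included by letting $x$ denote the trajectory that the particle would follow if it did not collide again.

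We consider the additive observables of the final state

$$Y_f=\frac1N\sum_{i=1}^N f(x_i),\qquad |f|\le1,\tag{3}$$

with real $f$, and their ordinary cumulants $\kappa_q(Y_f)$. Multiplicities, net charges and components of flow vectors are all of this form.

Next, take $M$ disjoint phase space bins with contents $N_b$. The factorial cumulants $k_q^{(b)}$ and their normalised bin average are defined by

$$\ln\big\langle(1+u)^{N_b}\big\rangle=\sum_{q\ge1}k_q^{(b)}\frac{u^q}{q!},\qquad 
K_q=\frac1M\sum_{b=1}^M\frac{k_q^{(b)}}{\langle N_b\rangle^q}.\tag{4}$$

We let $\rho>0$ be such that $\langle N_b\rangle\ge\rho N/M$ in every bin. A flat distribution with full acceptance has $\rho=1$. For identical sources and $\tau=0$, the additivity of cumulants gives Eq. (1) exactly.

Throughout, $C_q$ and $c_q$ are positive constants depending only on $q$, which may change from line to line. The constants implied by $O(\cdot)$ also depend only on $q$.

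## 3. Genuine correlations in the presence of rescattering

### 3.1 The dilution law at finite opacity

Set

$$S_{\rm eff}=\max(1,Se^{-\tau}),\qquad p=4e^{\tau+1}/S .\tag{5}$$

Define numbers $\alpha_q$ by $\alpha_1=1$ and

$$\alpha_q=\sum_{r=2}^q\frac{2^{r-1}}{r!}\sum_{q_1+\dots+q_r=q}\alpha_{q_1}\prod_{i=2}^r(2q_i-1)\,\alpha_{q_i},\tag{6}$$

where the $q_i$ are positive integers. Our results are the following.

**(A)** *For all $q,S,n,\tau$, all sources and all collision rules,*

$$|\kappa_q(Y_f)|\le q!\,\alpha_q\,p^{\,q-1}.\tag{7}$$

*Here $q!\,\alpha_q=2,\ 28,\ 864$ for $q=2,3,4$, and in general $\alpha_q\le16^{q-1}(q-1)!$.*

**(B)** *Under the same conditions, and for every $M$,*

$$|K_q|\le C_q\,\rho^{-q}\,(M/S_{\rm eff})^{q-1}.\tag{8}$$

**(C)** *For every $q\ge2$ there is an $n_0(q)$ with the following property. For all $S$, $\tau$, $M\ge3$ and $n\ge n_0(q)$ there are identical sources and a collision rule, with $\rho=1$, for which*

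$$K_q\ge c_q\,(M/S_{\rm eff})^{q-1}.\tag{9}$$

These statements have several consequences.

- At fixed opacity, no collision rule can make the cumulants fall more slowly than $1/S^{q-1}$.
- In the worst case rescattering replaces $S$ by $S_{\rm eff}$, and the same replacement applies at every order.
- At fixed $q\ge2$ and $M\ge3$, with $\rho=1$, the largest possible $|K_q|$ tends to zero if and only if $\ln S-\tau\to\infty$.
- Any measured non-zero cumulant with $q\ge2$ gives a constraint which needs no single-source reference:

$$Se^{-\tau}\le4e\left(\frac{q!\,\alpha_q}{|\kappa_q(Y_f)|}\right)^{1/(q-1)}.\tag{10}$$

### 3.2 Derivation of the upper bounds

A final particle has about $e^\tau$ ancestors in the collision history [14]. Counting the overlaps between two sets of ancestors suggests the parameter $e^{2\tau}/S$. We gain a factor $e^\tau$ because a bounded quantity cannot be fully sensitive to all its ancestors at once.

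The proof uses the backward recursion for cumulants [15], Hoeffding's averages over subsets [16], and resampling of the initial data as in Ref. [10]. Bounding time-integrated squared increments by a supremum, and iterating, is an idea familiar from quadratic backward stochastic equations [17]. The new step is to carry out this iteration while tracking how many particles each term depends on.

**Step 1: the evolution equations.** Let $s$ be the time remaining until the observation. The range $0\le s\le\tau$ is the *collision stage*. Its *units* are the $N$ particles, and a *jump* is a collision attempt.

We precede it by an auxiliary *source stage*, $s>\tau$. Its units are the $S$ sources. The state of a source consists of its $n$ particle states and a fixed label specifying its distribution. In a jump, which each source makes at rate 1, its particles are redrawn from this distribution.

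In both stages the dynamics is symmetric under permutations of the units. We put $\chi=1$ in the collision stage and $\chi=0$ in the source stage, so that a jump involves $1+\chi$ units.

Let $\Delta F$ be the change of a function $F$ in a jump. Let $J[\cdot]$ denote the sum over jumps, weighted by their rates and averaged over their outcomes. The generator is $LF=J[\Delta F]$.

The expectation $\psi$ of $e^{zY_f}$, given the state at time $s$, obeys $\partial_s\psi=L\psi$. Time derivatives are always understood in the integrated sense. Thus $\partial_s\ln\psi=J[e^{\Delta\ln\psi}-1]$, and the expansion $\ln\psi=\sum_qz^qW_q$ gives

$$(\partial_s-L)W_q=\sum_{r=2}^q\frac1{r!}\sum_{q_1+\dots+q_r=q}J\Big[\prod_{j=1}^r\Delta W_{q_j}\Big].\tag{11}$$

At $s=0$ we have $W_1=Y_f$ and $W_q=0$ for $q\ge2$. As $s\to\infty$ every source is redrawn with probability tending to one, so that $q!\,W_q\to\kappa_q(Y_f)$.

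**Step 2: functions of few units.** Consider a stage with $R$ units. For a bounded symmetric function $h$ of $\min(m,R)$ units, let

$$U(h)=\langle h(x_A)\rangle_A ,$$

where the average is over all subsets $A$ of that size. We say that $U(h)$ has *degree* $m$ and *kernel* $h$.

For given $m$ the kernel is unique. This is evident for $m\ge R$. For $m<R$, polarisation gives

$$h(x_1,\dots,x_m)=\frac1{m!}\sum_{\emptyset\ne B\subset\{1,\dots,m\}}(-1)^{m-|B|}|B|^m\int U(h)\,{\rm d}\mu_B^{\otimes R},$$

where $\mu_B=|B|^{-1}\sum_{i\in B}\delta_{x_i}$. Linear equations between functions of degree $m$ therefore hold for their kernels too.

Let $\mathcal P_m$ be the set of symmetric functions which are finite sums of bounded non-negative terms, each depending on at most $m$ units. Averaging over permutations shows that $\mathcal P_m$ consists exactly of the functions of degree $m$ with non-negative kernel. We write $F\preceq_mG$ when $G-F\in\mathcal P_m$. Clearly

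$$\mathcal P_m\subset\mathcal P_{m+1},\qquad \mathcal P_m\mathcal P_{m'}\subset\mathcal P_{m+m'}.$$

Since $m$ particles belong to at most $m$ sources, the set $\mathcal P_m$ of the collision stage is contained in that of the source stage.

We say that a jump *touches* $A$ if it involves a unit of $A$. In both stages:

- the total rate $\Gamma_A$ of jumps touching $A$ is at most $m$;
- a given jump touches a random $A$ with probability at most $2m/S$.

The sensitivity of a kernel to jumps is measured by

$$D(h)=\big\langle J[(\Delta h(x_A))^2]\big\rangle_A\ \in\ \mathcal P_{m+\chi}.$$

We need two inequalities for it.

*First inequality.* Let $\delta>0$, $\beta=1+\delta$ and $\theta=\delta/\beta$. Then

$$(L+\beta m)\,\mathcal P_m\subset\mathcal P_{m+\chi},\qquad 
\theta D(h)\preceq_{m+\chi}(L+\beta m)\,U(h^2).\tag{12}$$

To see this, let $v\ge0$ depend only on $x_A$, let $v'$ be its value after a jump, and let $J_A$ be the part of $J$ touching $A$. Then

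$$(L+\beta m)v=J_A[v'+\delta v]+\beta(m-\Gamma_A)v .$$

Every term on the right is non-negative and depends on at most $m+\chi$ units, which proves the first relation. For the second, take $v=u^2$ with $u=h(x_A)$, use

$$u'^2+\delta u^2-\theta(u'-u)^2=(u'+\delta u)^2/\beta\ \ge0,$$

and average over $A$.

*Second inequality.* Let $r\ge2$, let $h_j$ have degree $m_j$ with $|h_j|\le1$, and put $m=\sum_jm_j$. Then

$$\pm J\Big[\prod_{j=1}^r\Delta U(h_j)\Big]\preceq_{m+\chi}\frac{2^{r-2}}r\sum_{j=1}^rD(h_j)\prod_{i\ne j}\frac{2m_i}S .\tag{13}$$

To see this, write the product as an average over independent sets $A_1,\dots,A_r$. Put $u_j=\Delta h_j(x_{A_j})$, and let $t_j$ be the indicator that the jump touches $A_j$. Since $|u_j|\le2t_j$, the inequality between the geometric and arithmetic means gives

$$\pm\prod_ju_j\le\frac{2^{r-2}}r\sum_ju_j^2\prod_{i\ne j}t_i .$$

Both sides vanish unless the jump touches all the sets. For fixed sets and fixed jumping units, the difference of the two sides, averaged over outcomes, is thus a non-negative function of at most $m+\chi$ units. Now sum over jumps and average over the sets. Replacing $\langle t_i\rangle$ by its upper bound $2m_i/S$ only adds non-negative multiples of the $D(h_j)$, and Eq. (13) follows.

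**Step 3: keeping track of the degree.** We use formal series $\hat V=\sum_{m\ge1}\zeta^mV_m(s)$ in which $V_m$ has degree $m$. We write $\hat V\succeq0$ if $V_m\in\mathcal P_m$ for every $m$. Choose

$$\delta(s)=e^{\min(s,\tau)-\tau},\qquad\nu(s)=\delta\,e^{\tau+\delta},$$

with $\beta$ and $\theta$ as above. Then

$$\dot\nu=\chi\beta\nu,\qquad1<\nu\le e^{\tau+1},\qquad 2\nu/S\le\theta p ,\tag{14}$$

the last because $\nu/\theta=(1+\delta)e^{\tau+\delta}\le2e^{\tau+1}$.

Introduce the operator

$$\mathcal H=\partial_s+\beta\zeta\partial_\zeta-\zeta^\chi\,(L+\beta\zeta\partial_\zeta),$$

which reduces to $\partial_s-L$ at $\zeta=1$. In components, $\mathcal H\hat V=\hat G$ reads

$$(\partial_s+\beta m)V_m=\big(L+\beta(m-\chi)\big)V_{m-\chi}+G_m .\tag{15}$$

We denote by $\mathcal I[\hat G]$ the continuous solution which vanishes at $s=0$.

Equation (15) is solved by iterating its integral form. In the collision stage the iteration terminates for each $m$. In the source stage it converges, because the operator acting on the kernels is bounded. By Eq. (12) each iteration preserves positivity. This gives a *comparison principle*: if $\hat V(0)\succeq0$ and $\mathcal H\hat V\succeq0$, then $\hat V\succeq0$ for all $s$. The conclusion also holds if $\hat V$ has a discontinuity $\succeq0$ at $s=\tau$.

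Finally, the geometric series

$$g=\frac{\zeta}{\nu-(\nu-1)\zeta}$$

has positive coefficients and equals 1 at $\zeta=1$. Differentiation gives $\partial_sg=\chi\beta(\zeta^2-\zeta)\partial_\zeta g$ and $\zeta^2\partial_\zeta g=\nu g^2$. Hence, for integers $\ell\ge1$,

$$\mathcal Hg^\ell=0,\qquad\mathcal I[g^\ell\hat G]=g^\ell\,\mathcal I[\hat G],\qquad\zeta^2\partial_\zeta g^\ell=\ell\nu g^{\ell+1}.\tag{16}$$

**Step 4: the time-integrated sensitivity.** We say that a series $\hat W$, continuous in $s$, has *size* $(a,\ell)$ if there is a continuous $\hat V$ with

$$\pm\mathcal H\hat W\preceq\mathcal H\hat V,\qquad\pm\hat W(0)\preceq\hat V(0),\qquad\hat V\preceq a\,g^\ell .\tag{17}$$

By the comparison principle, $\pm\hat W\preceq ag^\ell$. Writing $g^\ell=\sum_m\pi_m\zeta^m$, we therefore have

$$\hat W=\sum_m\zeta^m\pi_mU(h_m),\qquad|h_m|\le a .\tag{18}$$

Here $\pi_m>0$ for $m\ge\ell$, and we put $h_m=0$ for $m<\ell$. We claim that the series $\hat D=\sum_m\zeta^{m+\chi}\pi_mD(h_m)$ satisfies

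$$\mathcal I[\theta\hat D]\preceq2a^2g^\ell .\tag{19}$$

This is where the factor $e^\tau$ is gained. Although $D(h_m)$ can be as large as $a^2m$ at a given time, no factor $m$ appears in Eq. (19).

For the proof put $\hat Q=\sum_m\zeta^m\pi_mU(h_m^2)$. Fix $m$ and let $j=m-\chi$. Let $T$ be the map from kernels of degree $j$ to kernels of degree $m$ induced by $L+\beta j$. Let $\varphi_m$ be the kernel of $(\mathcal H\hat W)_m$. Equation (15), applied to $\hat W$ and to $g^\ell$, gives

$$(\partial_s+\beta m)(\pi_mh_m)=\pi_jTh_j+\varphi_m,\qquad(\partial_s+\beta m)\pi_m=\pi_jT1 .$$

Multiply the first equation by $2h_m$ and subtract the second multiplied by $h_m^2$. The left side becomes $(\partial_s+\beta m)(\pi_mh_m^2)$, so the kernel of $(\mathcal H\hat Q)_m$ is

$$2h_m\varphi_m-\pi_j\,T\big[(h_j-c)^2\big]\Big|_{c=h_m}.$$

For every constant $c$ we have $D(h_j-c)=D(h_j)$. By Eq. (12), $T[(h_j-c)^2]$ is then at least the kernel of $\theta D(h_j)$ at every point, so $c$ may be chosen separately at each point. Also $|h_m|\le a$, and $|\varphi_m|$ is at most the kernel of $(\mathcal H\hat V)_m$. Consequently

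$$\mathcal H\hat Q\preceq2a\,\mathcal H\hat V-\theta\hat D .$$

At $s=0$, Eq. (17) gives $\hat Q\preceq a\hat V$.

At $s=\tau$ each particle kernel $h$ is replaced by the source kernel $\tilde h$ of the same function. For every $c$, the function $U(h^2)-2cU(h)+c^2$ lies in $\mathcal P_m$ for particles, and hence for sources. Taking $c=\tilde h$ at each point shows that the source kernel of $U(h^2)$ is at least $\tilde h^2$. Thus $\hat Q$ can only decrease at $s=\tau$.

The comparison principle now gives $2a\hat V-\hat Q-\mathcal I[\theta\hat D]\succeq0$. Since $\hat Q\succeq0$ and $\hat V\preceq ag^\ell$, Eq. (19) follows.

**Step 5: induction on the order.** Define continuous series by $\hat W_1(0)=gY_f$, by $\hat W_q(0)=0$ for $q\ge2$, and by

$$\mathcal H\hat W_q=\sum_{r=2}^q\frac1{r!}\sum_{q_1+\dots+q_r=q}\zeta^{\chi+r-1}J\Big[\prod_{j=1}^r\Delta\hat W_{q_j}\Big].\tag{20}$$

We show that $\hat W_q$ has size $(\alpha_qp^{q-1},\,2q-1)$.

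For $q=1$ take $\hat V=g$, noting that $1\pm Y_f\in\mathcal P_1$.

For $q\ge2$ consider one term of Eq. (20). By induction its factors have sizes $(a_j,\ell_j)$, with $a_j=\alpha_{q_j}p^{q_j-1}$ and $\ell_j=2q_j-1$. Let $\hat D_j$ be their sensitivity series. Insert Eq. (18), apply Eq. (13) to the kernels divided by $a_j$, and use Eqs. (16) and (14):

$$
\begin{aligned}
\pm\,\zeta^{\chi+r-1}J\Big[\prod_j\Delta\hat W_{q_j}\Big]
&\preceq\frac{2^{r-2}}r\sum_j\frac{\hat D_j}{a_j}\prod_{i\ne j}\frac{2a_i}{S}\,\zeta^2\partial_\zeta g^{\ell_i}\\
&\preceq\frac{2^{r-2}p^{r-1}}r\sum_j\frac{\theta\hat D_j}{a_j}\prod_{i\ne j}\ell_ia_i\,g^{\ell_i+1}.
\end{aligned}\tag{21}
$$

The second line uses $\theta^{r-1}\le\theta$. Now apply $\mathcal I$ to the last expression. By Eqs. (16) and (19), and since $\ell_j+\sum_{i\ne j}(\ell_i+1)=2q-1$, the result is

$$\preceq\ \frac{(2p)^{r-1}}r\sum_ja_j\Big(\prod_{i\ne j}\ell_ia_i\Big)\,g^{2q-1}.$$

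Take for $\hat V$ the sum of these integrated expressions over all terms of Eq. (20), with their weights $1/r!$. By the symmetry in $q_1,\dots,q_r$ and Eq. (6), $\hat V\preceq\alpha_qp^{q-1}g^{2q-1}$. This completes the induction.

The $\pi_m$ decrease geometrically at large $m$, uniformly in $s$. The series $\hat W_q$ and their $\zeta$-derivatives therefore converge at $\zeta=1$, where Eq. (20) becomes Eq. (11). That equation has a unique solution because $L$ is bounded. We conclude that

$$W_q=\sum_m\pi_mU(h_m),\qquad|h_m|\le\alpha_qp^{q-1},\qquad\sum_m\pi_m\zeta^m=g^{2q-1}.\tag{22}$$

Since $\sum_m\pi_m=1$, the limit $s\to\infty$ gives Eq. (7).

The recursion (6) gives $\alpha_2=1$, $\alpha_3=14/3$ and $\alpha_4=36$. For general $q$, separating the two end terms shows that $\sum_{j=1}^{q-1}j!\,(q-j)!\le4(q-1)!$. Iterating,

$$\sum_{q_1+\dots+q_r=q}\ \prod_iq_i!\le4^{r-1}(q-r+1)!\,.$$

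Induction in Eq. (6), with $2q_i-1\le2q_i$, then yields

$$\alpha_q\le16^{q-1}(q-1)!\sum_{r\ge2}\frac1{r!}\le16^{q-1}(q-1)!\,.$$

This proves (A).

**Step 6: the binned cumulants.** Fix signs $\eta_b$ and an order $j\le q$. Choose independent uniform random signs $\sigma_{ib}$ for $i<j$, and put $\sigma_{jb}=\eta_b\prod_{i<j}\sigma_{ib}$. Let $f_i$ equal $\sigma_{ib}$ in bin $b$ and zero outside the bins. Averaging the joint cumulant over the signs removes every term involving different bins:

$$N^{-j}\sum_b\eta_b\,\kappa_j(N_b)=\big\langle\kappa(Y_{f_1},\dots,Y_{f_j})\big\rangle_\sigma .$$

By polarisation, each joint cumulant is a linear combination of the $\kappa_j(Y_f)$ with $f=(\pm f_1\pm\dots\pm f_j)/j$. The moduli of the coefficients sum to $j^j/j!$. Also, $k_q^{(b)}$ is a combination of the $\kappa_j(N_b)$, $j\le q$, with Stirling numbers as coefficients. Therefore

$$N^{-q}\sum_b\eta_bk_q^{(b)}=\sum_{j=1}^qN^{j-q}\sum_fw_{j,f}\,\kappa_j(Y_f),\qquad\sum_{j,f}|w_{j,f}|\le C_q ,\tag{23}$$

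where $|f|\le1$ and the weights depend neither on the sources nor on the collision rule.

Equation (7) and the trivial bound $|\kappa_j(Y_f)|\le C_j$ together give $|\kappa_j(Y_f)|\le C_jS_{\rm eff}^{1-j}$. Since $N\ge S_{\rm eff}$, choosing $\eta_b$ to be the sign of $k_q^{(b)}$ gives

$$\sum_b|k_q^{(b)}|\le C_qN^qS_{\rm eff}^{1-q}.$$

Inserting this in Eq. (4) proves (B).

### 3.3 A cascade which attains the bound

It suffices to treat $e^\tau\le\max(1,S/4)$. For larger $\tau$, make all attempts ineffective once this opacity has been reached. The effective number of sources is then at most 4, and Eq. (9) follows with a smaller $c_q$.

Consider the following sources and collision rule.

- With probability $\varepsilon$ a source is *marked*. All its particles then carry a mark and lie in one common bin, chosen uniformly. Otherwise its particles are unmarked and choose their bins uniformly and independently.
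- When a marked particle meets an unmarked one, the latter acquires the mark and moves to the bin of the former. All other attempts have no effect.

By symmetry $\langle N_b\rangle=N/M$, so that

$$K_q=M^{q-1}\Phi(\varepsilon),\qquad\Phi=N^{-q}\sum_bk_q^{(b)}.$$

We expand $\Phi$ about $\varepsilon=0$ and control the remainder with Eq. (22).

**The value at zero.** Without marks the contents are multinomial, and $|\Phi(0)|\le(q-1)!\,N^{1-q}$.

**The first derivative.** Suppose exactly one source is marked. Let $Z\ge n$ be the final number of marked particles, and let $\omega$ indicate that they lie in bin 1. Then $\omega$ is independent of $Z$, and the unmarked particles are still uniform and independent. Hence

$$\partial_\varepsilon\ln\big\langle(1+u)^{N_1}\big\rangle\Big|_{\varepsilon=0}=S\left\langle\Big(\frac{1+u\omega}{1+u/M}\Big)^Z-1\right\rangle .$$

Extracting the coefficient of $u^q$ and summing over the bins gives

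$$\Phi'(0)=\frac{S\,q!}{N^q}\sum_{j=1}^q\Big\langle\binom Zj\Big\rangle\binom{q-1}{j-1}\Big(-\frac1M\Big)^{q-j}B_j ,$$

where

$$B_j=M\big\langle(\omega-1/M)^j\big\rangle=(1-1/M)^j+(M-1)(-1/M)^j .$$

We have $|B_j|\le2$, and $B_q\ge2\cdot3^{-q}$ for $q\ge2$ and $M\ge3$. It follows that $\Phi'(0)=SN^{-q}\langle B_qZ^q+O(Z^{q-1})\rangle$. For $n$ above a threshold depending only on $q$, Jensen's inequality gives

$$\Phi'(0)\ge3^{-q}S\,\langle Z/N\rangle^q .$$

The number of marked particles increases by one at rate $Z(N-Z)/N\le Z$. Comparison with the linear birth process gives $\langle Z^2\rangle\le2n^2e^{2t}$ at time $t$. Integrating ${\rm d}\langle Z\rangle/{\rm d}t=\langle Z\rangle-\langle Z^2\rangle/N$, we find

$$\langle Z\rangle\ge ne^\tau\big[1-2(e^\tau-1)/S\big]\ge ne^\tau/2 .$$

Thus $\Phi'(0)\ge6^{-q}S\,(e^\tau/S)^q$.

**The second derivative.** Give source $i$ its own probability $\varepsilon_i\in[0,1]$, and use it as the label of Step 1. In Eq. (22), a random set $A$ contains a given source with probability at most $m/S$, and two given sources with probability at most $m^2/S^2$. The coefficients of $g^\ell$ satisfy $\sum_m m\pi_m=\ell\nu$ and $\sum_m m^2\pi_m\le2\ell^2\nu^2$.

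For $j\le q$, changing one label therefore changes $W_j$ by $O(p^j)$, and a mixed difference in two labels is $O(p^{j+1})$. Let $s\to\infty$ and use Eq. (23) with $\eta_b=1$ and $1/N\le p$. The corresponding differences of $\Phi(\varepsilon_1,\dots,\varepsilon_S)$ are then $O(p^q)$ and $O(p^{q+1})$.

All moments are affine in each $\varepsilon_i$, so $\Phi$ is a polynomial of degree at most $q$ in each of them. Lagrange interpolation at $q+1$ fixed points turns the bounds on differences into bounds on derivatives:

$$\partial_i^2\Phi=O(p^q),\qquad\partial_i\partial_{i'}\Phi=O(p^{q+1})\quad(i\ne i').$$

Since $Sp\ge1$, we obtain $|\Phi''(\varepsilon)|\le C_qS^2p^{q+1}$ for equal labels.

**The lower bound.** Put $\varepsilon=\lambda e^{-\tau}$ with $0<\lambda\le1$. Taylor's formula gives

$$K_q\ge\Big(\frac{Me^\tau}S\Big)^{q-1}\Big[\,6^{-q}\lambda-C_q\lambda^2-(q-1)!\,n^{1-q}\Big].\tag{24}$$

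Choose first $\lambda$ small and then $n_0$ large, both depending only on $q$. This proves (C).

The same example shows how the estimate (2) can fail. An isolated source is unaffected by this collision rule. As $n\to\infty$, the fraction of its particles in a given bin, minus $1/M$, has moments tending to $\varepsilon B_j/M$. Hence

$$K_q^{(1)}\to\varepsilon M^{q-1}\,[B_q+O(\varepsilon)].$$

Let $e^\tau\le S/4$, take $\lambda$ small enough for both orders $q$ and $q+1$, and then take $n$ sufficiently large. The ratio $K_{q+1}^{(1)}/K_q^{(1)}$ is of order $M$. By Eqs. (8) and (24), $K_q/K_{q+1}$ is of order $Se^{-\tau}/M$. Therefore

$$c_q\,Se^{-\tau}\le\hat S\le C_q\,Se^{-\tau}.\tag{25}$$

### 3.4 Comparison with earlier results and with nuclear reactions

For bounded collision operators, Paul, Pulvirenti and Simonella [9] bound the centred $q$-body moments by $(Ce^{Ct}q/\sqrt N)^q$. Expansions to all orders in $1/N$ at fixed time are also known [9]. For smooth forces, Duerinckx [10] bounds the connected functions by $C_qe^{C_qt}N^{1-q}$, with constants that also depend on the force. Some of these results use stronger norms or different dynamics, and they are not contained in ours.

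The power $1-q$ at fixed time is thus the expected one. What (A)–(C) add is the exact worst-case growth $e^{(q-1)\tau}$ at every order. It holds uniformly until the bound saturates at $\tau\simeq\ln S$, for all collision rules and for internally correlated sources of any size.

The nuclear data collected in Ref. [3] have third-order cumulants that are mostly compatible with zero. By (B), such a suppression at large $S$ is also expected with rescattering at fixed opacity, so it does not by itself show that the sources do not interact. By Eq. (25), a number of sources extracted from cumulant ratios may count only effective sources.

The scope of the results is limited in the following ways.

- The constants are not optimised and are too large for a numerical confrontation with those data.
- The opacity is defined by the largest pair rate. In a strongly inhomogeneous system it can far exceed the mean number of actual collisions per particle.
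- The number of sources and their distributions are held fixed. Fluctuations common to all sources, such as those of the impact parameter, contribute separately [5].
- The cascade is classical and binary, and contains no Bose–Einstein interference between sources.
- The rule of Sect. 3.3 is an extremal example and does not conserve momentum. Particular realistic cross sections may give much smaller cumulants.

## 4. Summary and conclusions

We have extended the dilution law for genuine multiparticle correlations to sources whose hadrons rescatter. For every binary cascade of the Kac type with opacity $\tau$, the cumulant of order $q$ in $M$ comparably populated bins is at most a constant times $(M/S_{\rm eff})^{q-1}$, with $S_{\rm eff}=\max(1,Se^{-\tau})$. The derivation holds at finite $S$ and at any opacity.

An explicit cascade shows that the dependence on $S$, $\tau$ and $M$ cannot be improved within this class. Rescattering can thus reduce the effective number of sources by a factor $e$ per unit of opacity, but no faster. Dilution is guaranteed when $Se^{-\tau}$ is large. Beyond that point it depends on the details of the interaction.
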